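\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\RSK}{RSK}
\DeclareMathOperator{\qstab}{QSTAB}
\newcommand{\m}{\mathcal{M}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Path matrices and promotion in moon polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Johnson and Liu that the piecewise-linear and birational lifts of Rubey's bijections preserve the chain statistics of the maximal rectangles of a moon polyomino. The proof attaches to each rectangle the matrix of weights of the paths crossing it, and it rests on one substitution in the linear recurrence for these weights. The only outside result it needs is the Lindstr\"om--Gessel--Viennot lemma. The same substitution yields Greene's theorem and a short proof that the maps at distinct maximal rectangles commute.
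\end{abstract}

\maketitle

\section{Introduction}

Rubey \cite{rubey} showed that the number of fillings of a moon polyomino with a given bound on northeast chains does not change when its rows and columns are rearranged into another moon polyomino. His bijection is built from steps of one kind: apply the \emph{Robinson--Schensted--Knuth correspondence} (RSK) in a maximal rectangle, promote one of the two tableaux, undo RSK, and slide some of the remaining boxes by one unit.

Johnson and Liu \cite{JL} lifted this step to the piecewise-linear and birational settings using \emph{toggles}. Their main theorem \cite[Theorem~4.4]{JL} says that the lift preserves the weights of nonintersecting paths in every maximal rectangle, so that certain rational polytopes have equal Ehrhart series. They also proved that steps at different maximal rectangles commute, even if promotion is replaced by \emph{rowmotion} \cite[Theorem~5.11]{JL}.

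Their proof begins with Greene's theorem and a chain shifting lemma for rowmotion, both obtained in \cite{JLoct} by way of the octahedron recurrence. It then develops a family of partial RSK maps, a theory of evacuation, and a piecewise-linear plactic monoid. They note that determinants give an easy birational proof of one lemma \cite[Lemma~3.6]{JL}, but set that proof aside because it involves subtraction.

In this paper we reprove both theorems in full, without assuming any result of \cite{JL} or \cite{JLoct}. Subtraction is harmless here, since an identity between subtraction-free expressions tropicalizes however it was proved. We may therefore work with the matrix $T$ of weights of paths crossing a rectangle. Stacking rectangles multiplies these matrices, which takes the place of the plactic monoid. One substitution in the recurrence for path weights shows that rowmotion shifts $T$, and reordering toggles transfers this to promotion. The main theorem follows at once, with no use of evacuation, partial RSK maps, the octahedron recurrence, or Greene's theorem. For commutation, we find coordinates in which each promotion step is the identity and each rowmotion step changes a single term of a list.

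Several ingredients have earlier sources. The matrix $T$ and its factorization in terms of the $P$-tableau are due to Noumi and Yamada \cite{NY}. Dauvergne \cite{dauvergne}, building on their work, used the fact that a tableau encodes all paths crossing a rectangle to compare path weights in rectangles that cross one another; see also \cite{corwin}. He also found an RSK correspondence for integer fillings of moon polyominoes \cite[Section~1.4]{dauvergne}, and Proposition~\ref{prop:sweep} is a birational counterpart of its injectivity. Lemma~\ref{lem:row} is the one-path case of \cite[Lemma~4.1]{JLoct}, which Grinberg and Roby \cite{GRnc} proved without determinants; our substitution is a discrete form of the classical Darboux transformation. What we add is the derivation of everything about the toggle maps from this one computation, together with the commutation argument.

Section~\ref{sec:background} collects the definitions. Section~\ref{sec:shifting} determines how rowmotion and promotion act on $T$. Section~\ref{sec:ehrhart} proves the main theorem, and Section~\ref{sec:commutation}, which is not needed for it, proves the commutation theorem.

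\section{Background}\label{sec:background}

The maps and statistics below are those of \cite{JL}. We define them birationally, so labelings take values in $\RR_{>0}$ unless we say otherwise.

\subsection{Rectangles and Paths}

A \emph{rectangle} is a product $I\times J$ of intervals of integers, with the product order. A \emph{row} has fixed first coordinate and a \emph{column} has fixed second coordinate. (These are the up- and down-diagonals of \cite{JL}.) The \emph{first} row or column is the one of smallest index. When convenient we translate a rectangle to $R=[r]\times[s]$.

For $v\in[s]$, the \emph{file} $F_v$ consists of those elements $(r,v),(r-1,v-1),\dots$ that lie in $R$. Similarly $F'_i$ is the file with top element $(i,s)$. We call $F=F_s=F'_r$ the \emph{central file}.

A \emph{path} is a saturated chain, and its \emph{weight} in a labeling $x$ is the product of its labels. For $0\le k\le\min(r,s)$, let $H_R(x;k)$ be the sum, over all families of $k$ disjoint paths from $(1,1),\dots,(1,k)$ to $(r,s-k+1),\dots,(r,s)$, of the product of their weights. For larger $k$ we keep the value at $k=\min(r,s)$.

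Disjointness forces such a family to fill the corners $i+j\le k+1$ and $i+j\ge r+s-k+1$ in a unique way. Only the $k$ disjoint paths joining the two corners can vary, so $H_R$ is invariant under transposition. It is also invariant under rotation by $180^\circ$.

\subsection{Toggles, RSK, and Promotion}

The \emph{transfer map} $\phi$ and the \emph{toggle} $t_p$ are given by
\[
\phi(x)_p=\frac{x_p}{\sum_{q\lessdot p}x_q},\qquad
t_p(x)_p=\frac{\sum_{q\lessdot p}x_q}{x_p\sum_{q\gtrdot p}x_q^{-1}},
\]
where $t_p$ fixes all other labels. An empty sum over $q\lessdot p$ is $1$. An empty sum over $q\gtrdot p$ is $1/\kappa$ for a parameter $\kappa>0$, which affects only $t_{(r,s)}$. The map $\phi$ is a bijection, and $\phi^{-1}(x)_p$ is the total weight of the paths from $(1,1)$ to $p$. Toggles are involutions, and $t_p$ commutes with $t_q$ unless one of $p,q$ covers the other.

For $A\subseteq R$, let $\rho_A^{-1}$ toggle each element of $A$ once, from bottom to top. \emph{Rowmotion} is $\rho=\rho_R$. With $R^{(t)}=[r-t]\times[s-t]$ and $m=\min(r,s)$, define
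\[
\RSK=\rho^{-1}_{R^{(m-1)}}\circ\cdots\circ\rho^{-1}_{R^{(1)}}\circ\phi^{-1}.
\]
This is a bijection on labelings of $R$. The restrictions of $\RSK(x)$ to $F_1\cup\dots\cup F_s$ and to $F'_1\cup\dots\cup F'_r$ are denoted $P(x)$ and $Q(x)$.

\emph{Promotion} $\Pro^P$ toggles the files $F_1,\dots,F_{s-1}$ in this order, and $\Pro^Q$ does the same with $F'_1,\dots,F'_{r-1}$. We study the three maps
\[
\Omega_{01}=\RSK^{-1}\circ\Pro^P\circ\RSK,\quad
\Omega_{10}=\RSK^{-1}\circ\Pro^Q\circ\RSK,\quad
\Omega_{11}=\phi\circ\rho^{-1}\circ\phi^{-1}.
\]
Transposition exchanges $\Omega_{\alpha\beta}$ with $\Omega_{\beta\alpha}$.

\subsection{Tropicalization}

The piecewise-linear versions of these maps and statistics are defined on all real labelings. They arise by replacing $+,\times,\div$ with $\max,+,-$, the constant $1$ with $0$, and $\kappa$ with $1$. In particular $H_R(x;k)$ becomes the maximum total weight of $k$ disjoint paths. We use the following standard principle; see \cite{NY,EP,GRdetrop}.

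\begin{Lemma}\label{lem:trop}
If two subtraction-free expressions agree at all positive arguments, then their tropicalizations agree at all real arguments.
\end{Lemma}

\begin{proof}
Replace each variable $X$ by $e^{X/\varepsilon}$, apply $\varepsilon\log$, and let $\varepsilon\to0^+$. Since $\varepsilon\log(e^{a/\varepsilon}+e^{b/\varepsilon})$ is within $\varepsilon\log 2$ of $\max(a,b)$, each expression tends to its tropicalization.
\end{proof}

\subsection{Moon Polyominoes}

A \emph{moon polyomino} is a finite set $\m\subseteq\ZZ^2$ whose rows and columns are intervals and whose rows are totally ordered by inclusion. Equivalently, it is a union of rectangles $R_a=I_a\times J_a$ with
\[
I_1\supsetneq\dots\supsetneq I_n,\qquad J_1\subsetneq\dots\subsetneq J_n.
\]
Here the $I_a$ are the distinct columns, the $J_a$ are the distinct rows, and the $R_a$ are exactly the maximal rectangles. Two moon polyominoes are \emph{equivalent} if they differ by permutations of rows and columns.

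\begin{Def}\label{def:move}
Let $(\alpha,\beta)$ be $(0,1)$, $(1,0)$, or $(1,1)$. The \emph{move of type $(\alpha,\beta)$} at $R=R_b$ applies $\Omega_{\alpha\beta}$ to the labels in $R$. Boxes outside $R$ keep their labels. Those in the columns of $R$ are translated by $(0,-\beta)$, and those in the rows of $R$ by $(-\alpha,0)$. The move is \emph{allowed} if $J_a-\beta\subseteq J_b$ for $a<b$ and $I_a-\alpha\subseteq I_b$ for $a>b$.
\end{Def}

An allowed move produces a labeling of the moon polyomino $\n$ with maximal rectangles
\begin{equation}\label{eq:newrect}
R_a-(0,\beta)\quad(a<b),\qquad R_b,\qquad R_a-(\alpha,0)\quad(a>b).
\end{equation}
No other move produces a moon polyomino. Indeed, if the condition on the $J_a$ fails, then after the move the column preceding $R$ is incomparable with the last column of $R$, and similarly for rows. From now on all moves are allowed ones. The move of type $(0,1)$ is the lift of Rubey's map, denoted $\Omega_{\m\to\n}$.

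\section{Path Matrices and Chain Shifting}\label{sec:shifting}

\begin{Def}
The \emph{path matrix} $T(x)$ of a labeling $x$ of $[r]\times[s]$ is the upper triangular $s\times s$ matrix whose $(u,v)$ entry is the total weight of the paths from $(1,u)$ to $(r,v)$. For $r=0$ it is the identity. We write $T_S(x)$ for the path matrix of the restriction of $x$ to a rectangle $S$.
\end{Def}

Path matrices have three basic properties.
\begin{enumerate}[(T1)]
\item For an interval $J\subseteq[s]$, the matrix $T_{[r]\times J}(x)$ is the principal submatrix of $T(x)$ indexed by $J$.
\item For $0\le i\le r$, we have $T(x)=T_{[i]\times[s]}(x)\,T_{[i+1,r]\times[s]}(x)$.
\item For $k\le\min(r,s)$, $H_R(x;k)$ is the minor of $T(x)$ in the first $k$ rows and the last $k$ columns.
\end{enumerate}
The first holds because a path stays between the columns of its endpoints, and the second because it steps from row $i$ to row $i+1$ exactly once. The third is the Lindstr\"om--Gessel--Viennot lemma \cite{lindstrom,GV}: the minor is the signed sum of the weights of all families of disjoint paths between these endpoints, and by planarity every sign is positive.

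Throughout this section, put $y=\phi^{-1}(x)$ and $x'=\Omega_{11}(x)$, and let $x''$ be the restriction of $x'$ to $R^{(1)}$. When $p$ is toggled in the computation of $z=\rho^{-1}(y)$, the elements below $p$ carry the labels $z$ and those above it still carry the labels $y$. Since $x'=\phi(z)$, the toggle formula reads
\begin{equation}\label{eq:xprime}
\frac1{x'_p}=y_p\sum_{q\gtrdot p}\frac1{y_q}
\end{equation}
(compare \cite{EP}). The next lemma is the one computation on which the paper rests.

\begin{Lemma}\label{lem:row}
We have $T_{[r]\times[s-1]}(x')=T_{[r]\times[2,s]}(x)$.
\end{Lemma}

\begin{proof}
Fix $u\in[2,s]$, and let $f_{ij}$ be the total weight in $x$ of the paths from $(1,u)$ to $(i,j)$. These numbers are determined by the recurrence
\[
f_{ij}=x_{ij}(f_{i-1,j}+f_{i,j-1}),\qquad f_{0j}=\delta_{uj},\quad f_{i0}=0.
\]
The labeling $y$ satisfies the same recurrence, with $y_{0j}=\delta_{1j}$ and $y_{i0}=0$. So for $(i,j)\in R$ the quotient $g_{ij}=f_{ij}/y_{ij}$ satisfies $f_{i-1,j}+f_{i,j-1}=(y_{i-1,j}+y_{i,j-1})g_{ij}$, and we may define
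\[
h_{i-1,j-1}=f_{i-1,j}-y_{i-1,j}\,g_{ij}=y_{i,j-1}\,g_{ij}-f_{i,j-1}.
\]
Also set $h_{r,j-1}=f_{rj}$ and $g_{r+1,j}=0$. Then for $(i,j)\in R$,
\begin{equation}\label{eq:h}
h_{i,j-1}=y_{ij}(g_{ij}-g_{i+1,j}),\qquad
h_{i-1,j}=y_{ij}(g_{i,j+1}-g_{ij})\quad(j<s).
\end{equation}
For $(i,j)\in[r]\times[s-1]$, add these two equations, and then apply them again at the elements covering $(i,j)$:
\begin{align*}
h_{i-1,j}+h_{i,j-1}
&=y_{ij}\bigl[(g_{i,j+1}-g_{i+1,j+1})+(g_{i+1,j+1}-g_{i+1,j})\bigr]\\
&=y_{ij}\left[\frac{h_{ij}}{y_{i,j+1}}+\frac{h_{ij}}{y_{i+1,j}}\right]
=\frac{h_{ij}}{x'_{ij}}.
\end{align*}
When $i=r$ the second summand in each bracket is absent, as it is in \eqref{eq:xprime}.

Thus $h$ satisfies the path recurrence for $x'$. For $j\ge1$ we have $h_{0j}=f_{0,j+1}=\delta_{u-1,j}$, and $h_{i0}=0$ by \eqref{eq:h} since $f$ vanishes on the first column. Hence $h_{rj}$ is the total weight in $x'$ of the paths from $(1,u-1)$ to $(r,j)$. As $h_{rj}=f_{r,j+1}$, the lemma follows.
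\end{proof}

The first row of $T(x)$ is $(y_{r1},\dots,y_{rs})$, and $x'_{rj}=y_{r,j+1}/y_{rj}$ for $j<s$ by \eqref{eq:xprime}. Splitting off the last row of $x'$ by (T2), Lemma~\ref{lem:row} therefore gives
\begin{equation}\label{eq:block}
T(x)=\begin{pmatrix}y_{r1}&y_{r2}\ \cdots\ y_{rs}\\[2pt]0&T(x'')\,B\end{pmatrix},
\qquad
B_{uv}=\begin{cases}y_{r,v+1}/y_{ru}&\text{if }u\le v,\\0&\text{otherwise.}\end{cases}
\end{equation}
RSK obeys a matching recursion:
\begin{equation}\label{eq:rec}
\RSK(x)_p=\begin{cases}\RSK(x'')_p&\text{if }p\in R^{(1)},\\y_p&\text{otherwise.}\end{cases}
\end{equation}
Indeed, on the order ideal $R^{(1)}$ we have $\rho^{-1}_{R^{(1)}}(y)=\rho^{-1}(y)=\phi^{-1}(x'')$. The remaining toggles in $\RSK$ lie in $R^{(2)}$, so they involve only labels in $R^{(1)}$.

\begin{Lemma}\label{lem:files}
For $v\le s$, the labels of $\RSK(x)$ on $F_1,\dots,F_v$ determine $T_{[r]\times[v]}(x)$. In particular, $P(x)$ determines $T(x)$.
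\end{Lemma}

\begin{proof}
We induct on $r$, the cases $r=0$ and $v=0$ being trivial. By \eqref{eq:rec}, the given labels are $y_{r1},\dots,y_{rv}$ together with the labels of $\RSK(x'')$ on its files $F_1,\dots,F_{v-1}$. By induction the latter determine $T_{[r-1]\times[v-1]}(x'')$. The upper left $v\times v$ block of \eqref{eq:block} involves nothing else.
\end{proof}

To pass from rowmotion to promotion, we reorder toggles. The resulting identity also appears in the proof of \cite[Proposition~5.14]{JL}, where it is reached through evacuation.

\begin{Lemma}\label{lem:toggles}
We have $\RSK\circ\,\Omega_{11}=\rho_F\circ\Pro^Q\circ\Pro^P\circ\RSK$.
\end{Lemma}

\begin{proof}
Write $\sigma_t=\rho^{-1}_{R^{(t)}}$. Then $\sigma_t=\eta_t\sigma_{t+1}$, where $\eta_t$ toggles the hook $R^{(t)}\setminus R^{(t+1)}$ from bottom to top. No element of this hook is adjacent to $R^{(t+2)}$, so $\eta_t$ commutes with $\sigma_{t+2},\sigma_{t+3},\dots$. Since $\sigma_m$ is the identity,
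\[
\RSK\circ\,\Omega_{11}=\sigma_{m-1}\cdots\sigma_1\sigma_0\,\phi^{-1}
=(\eta_{m-1}\sigma_m)\cdots(\eta_0\sigma_1)\,\phi^{-1}
=\eta_{m-1}\cdots\eta_0\circ\RSK.
\]
The product $\eta_{m-1}\cdots\eta_0$ toggles each element of $R$ once. Of two adjacent elements, whether in one hook or in consecutive hooks, it toggles first the one farther from the central file. The same is true of $\rho_F\circ\Pro^Q\circ\Pro^P$, so the two products are equal.
\end{proof}

\begin{Cor}\label{cor:shift}
For each of the three maps $\Omega_{\alpha\beta}$,
\[
T_{[r]\times[s-\beta]}(\Omega_{\alpha\beta}(x))=T_{[r]\times[1+\beta,s]}(x).
\]
\end{Cor}

\begin{proof}
For $\Omega_{11}$ this is Lemma~\ref{lem:row}. The map $\Omega_{10}$ fixes $P(x)$, so it fixes $T(x)$ by Lemma~\ref{lem:files}. Finally, $\RSK(\Omega_{01}(x))$ and $\RSK(x')$ agree on $F_1,\dots,F_{s-1}$ by Lemma~\ref{lem:toggles}. So $\Omega_{01}(x)$ and $x'$ have the same path matrix on $[r]\times[s-1]$ by Lemma~\ref{lem:files}, and Lemma~\ref{lem:row} applies.
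\end{proof}

\begin{Ex}
Writing labelings as matrices, one computes
\[
x=\begin{pmatrix}1&2&1\\1&1&3\end{pmatrix},\quad
x'=\begin{pmatrix}2/3&3/5&15/2\\3&5&\kappa/15\end{pmatrix},\quad
\Omega_{01}(x)=\begin{pmatrix}60/29&29/28&14/15\\29/30&84/29&15/14\end{pmatrix}.
\]
The last two columns of $x$, the first two of $x'$, and the first two of $\Omega_{01}(x)$ all have path matrix $\left(\begin{smallmatrix}2&12\\0&3\end{smallmatrix}\right)$.
\end{Ex}

\section{Chain Statistics and Ehrhart Theory}\label{sec:ehrhart}

Join two boxes of $\m$ by an edge if they are comparable and lie in a common rectangle of $\m$. The polytope $\qstab(\m)$ consists of the points of $\RR^\m_{\ge0}$ whose sum over every clique of this graph is at most $1$. A clique is a chain whose least and greatest elements lie in a common rectangle, so the cliques are the chains of the maximal rectangles. In piecewise-linear terms, this says that
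\begin{equation}\label{eq:qstab}
k\qstab(\m)=\{x\in\RR^\m_{\ge0}: H_S(x;1)\le k\text{ for all maximal rectangles }S\}.
\end{equation}
We can now state the main theorem.

\begin{Th}[{\cite[Theorem~4.4]{JL}}]\label{thm:main}
Let a move of type $(0,1)$ take $\m$ to $\n$. The tropicalized map $\Omega_{\m\to\n}\colon\RR^\m\to\RR^\n$ is a continuous, piecewise-linear, volume-preserving bijection, and for all integers $d,k\ge0$:
\begin{enumerate}[(a)]
\item $H_{S'}(\Omega_{\m\to\n}(x);d)=H_S(x;d)$ whenever $S$ and $S'$ are corresponding maximal rectangles of $\m$ and $\n$;
\item $\Omega_{\m\to\n}$ maps $k\qstab(\m)$ onto $k\qstab(\n)$;
\item it restricts to a bijection between the integer points of these two polytopes.
\end{enumerate}
Hence $\qstab(\m)$ and $\qstab(\n)$ have the same Ehrhart series. Part (a) also holds birationally.
\end{Th}

We prove (a) for all three types of move and for more general rectangles.

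\begin{Prop}\label{prop:cross}
Let $\psi$ be a move of type $(\alpha,\beta)$ at $R=I\times J$ taking $\m$ to $\n$, and let $S=I'\times J'$ be a rectangle in $\m$. Suppose that either
\begin{enumerate}[(i)]
\item $I'\supseteq I$, $\;J'\cup(J'-\beta)\subseteq J$, and $S'=S-(0,\beta)$; or
\item $J'\supseteq J$, $\;I'\cup(I'-\alpha)\subseteq I$, and $S'=S-(\alpha,0)$.
\end{enumerate}
Then $S'\subseteq\n$, and $H_{S'}(\psi(x);d)=H_S(x;d)$ for all $d$.
\end{Prop}

\begin{proof}
By transposition it suffices to treat (i). Cut $S$ into three blocks, consisting of its rows before $I$, in $I$, and after $I$, and cut $S'$ in the same way. The move translates the outer blocks of $S$, with their labels, onto those of $S'$. The middle blocks lie in $R$, and they have equal path matrices by Corollary~\ref{cor:shift} and (T1). So $T_{S'}(\psi(x))=T_S(x)$ by (T2), and (T3) finishes the proof.
\end{proof}

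\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the move be at $R=R_b$. By \eqref{eq:newrect}, the birational form of (a) is case (i) of Proposition~\ref{prop:cross} for $S=R_a$ with $a<b$, and case (ii) for $a\ge b$. Both sides of (a) are subtraction-free in $x$, so Lemma~\ref{lem:trop} gives the piecewise-linear form.

Outside $R$ the map only renames coordinates. On $R$ it is $\phi\circ\tau\circ\phi^{-1}$, where $\tau$ is a product of toggles at elements other than $(r,s)$. Tropically, $\phi$ and the toggles are continuous piecewise-linear bijections that permute $\ZZ^R$, and their linear pieces have determinant $\pm1$. Hence $\Omega_{\m\to\n}$ is a continuous, piecewise-linear, volume-preserving bijection taking $\ZZ^\m$ onto $\ZZ^\n$.

The map $\phi^{-1}$ takes $\RR^R_{\ge0}$ onto the cone of nonnegative order-preserving labelings. A toggle at $p\ne(r,s)$ reflects the label of $p$ within the interval permitted by its neighbors, so it permutes this cone. Thus $\Omega_{\m\to\n}$ takes $\RR^\m_{\ge0}$ onto $\RR^\n_{\ge0}$. Now (b) follows from \eqref{eq:qstab} and (a) with $d=1$, and (c) follows from (b).
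\end{proof}

The theorem holds for moves of type $(1,0)$ by transposition. This recovers the period collapse found in \cite{JL}.

\begin{Cor}
The number of integer points in $k\qstab(\m)$ is a polynomial in $k$ that depends only on the equivalence class of $\m$.
\end{Cor}

\begin{proof}
Consider the nonnegative \emph{offsets} $\min J_a-\min J_{a+1}$ and $\min I_{a+1}-\min I_a$. Any positive offset can be lowered by one, with the others fixed, by a move of type $(0,1)$ at $R_{a+1}$ or of type $(1,0)$ at $R_a$, respectively. When all offsets vanish we have the unique partition shape equivalent to $\m$. For this shape $\qstab$ is the chain polytope of the poset of boxes, which has integer vertices \cite{stanley}, so its Ehrhart function is a polynomial.
\end{proof}

\section{Shapes and Commutation}\label{sec:commutation}

In this section we prove the following theorem.

\begin{Th}[{\cite[Theorem~5.11]{JL}}]\label{thm:commute}
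Let $\psi_1$ and $\psi_2$ be moves, each of any of the three types, at distinct maximal rectangles of $\m$. Then each remains allowed after the other, and $\psi_1\circ\psi_2=\psi_2\circ\psi_1$ in both the birational and the piecewise-linear settings.
\end{Th}

\subsection{Greene's Theorem}

The \emph{shape} $\lambda_S(x)$ of $x$ on an $r\times s$ rectangle $S$ is the list of ratios $H_S(x;k)/H_S(x;k-1)$ for $1\le k\le\min(r,s)$. The birational form of Greene's theorem \cite{NY,JLoct} is a quick consequence of \eqref{eq:block}.

\begin{Lemma}\label{lem:greene}
Read from the top, the labels of $\RSK(x)$ on $F_v$ form $\lambda_{[r]\times[v]}(x)$, and those on $F'_i$ form $\lambda_{[i]\times[s]}(x)$. Consequently $P(x)$ and $T(x)$ determine each other.
\end{Lemma}

\begin{proof}
For $w\ge2$, subtract $y_{rw}/y_{r,w-1}$ times column $w-1$ of \eqref{eq:block} from column $w$. The result is a zero followed by $y_{rw}/y_{r,w-1}$ times column $w-1$ of $T(x'')$. Do this for $w=v,v-1,\dots,v-k+2$ in the minor with rows $[k]$ and columns $[v-k+1,v]$, and expand along the first row. By (T1) and (T3), we get
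\[
H_{[r]\times[v]}(x;k)=y_{rv}\,H_{[r-1]\times[v-1]}(x'';k-1)\qquad(1\le k\le\min(r,v)).
\]
So $\lambda_{[r]\times[v]}(x)$ is $y_{rv}$ followed by $\lambda_{[r-1]\times[v-1]}(x'')$. The claim for $F_v$ follows from \eqref{eq:rec} by induction, and the claim for $F'_i$ by transposition. Thus $T(x)$ determines $P(x)$, and the converse is Lemma~\ref{lem:files}.
\end{proof}

\subsection{Sweeps}

\begin{Def}
A \emph{sweep} of $\m$ is a sequence of rectangles $S_0,\dots,S_N\subseteq\m$ that includes all the maximal ones, in which each step either attaches a new first or last column or removes the first or last row. We require that $S_0$ have no columns, that $S_N$ have no rows, and that the other terms be nonempty.
\end{Def}

\begin{Prop}\label{prop:sweep}
A labeling $x$ of $\m$ is determined by its shapes $\lambda_{S_t}(x)$ along any sweep.
\end{Prop}

\begin{proof}
Let $x$ and $\bar x$ have the same shapes along the sweep. We show by induction on $t$ that $T_{S_t}(x)=T_{S_t}(\bar x)$, and that $x$ and $\bar x$ agree on each row as it is removed. This suffices, since every box is eventually removed. Rotation by $180^\circ$ preserves shapes and only rearranges the entries of a path matrix, so we may assume that the step from $S_t$ to $S_{t+1}$ concerns a last column or a last row. We use Lemma~\ref{lem:greene} throughout.

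Suppose a last column is attached, giving $S_{t+1}=[r]\times[s]$. The matrix $T_{S_t}$ determines the shapes on $[r]\times[v]$ for $v<s$, and the shape for $v=s$ is given. These shapes make up $P$, which determines $T_{S_{t+1}}$.

Suppose the last row is removed from $S_t=[r]\times[s]$. Restrict $x$ and $\bar x$ to $S_t$, and let $x_1$ and $\bar x_1$ be their first $r-1$ rows. Since $x_1$ and $\bar x_1$ have the same shape, $P(\bar x_1)$ and $Q(x_1)$ agree on the central file. As $\RSK$ is a bijection, there is a labeling $z_1$ with $P(z_1)=P(\bar x_1)$ and $Q(z_1)=Q(x_1)$.

Let $z$ be $z_1$ followed by the last row of $\bar x$. By (T2), $T(z)=T(\bar x)=T(x)$, so $\RSK(z)$ and $\RSK(x)$ agree on $F_1,\dots,F_s$. They also agree on $F'_1,\dots,F'_{r-1}$, since these files record $Q(z_1)=Q(x_1)$. Hence $z=x$. So $x$ and $\bar x$ have the same last row, and $T(x_1)=T(z_1)=T(\bar x_1)$.
\end{proof}

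\subsection{Proof of Theorem~\ref{thm:commute}}

Call a sweep \emph{adapted} to a move $\psi$ of type $(\alpha,\beta)$ at $R=S_c$ if the following hold:
\begin{itemize}
\item if $\beta=1$, then $S_{c-1}$ is $R$ without its first column;
\item if $\alpha=1$, then $S_{c+1}$ is $R$ without its first row.
\end{itemize}
These conditions imply that $\psi$ is allowed. Given an adapted sweep, put
\[
S'_t=S_t-(0,\beta)\quad(t<c),\qquad S'_c=R,\qquad S'_t=S_t-(\alpha,0)\quad(t>c).
\]
By \eqref{eq:newrect} and Proposition~\ref{prop:cross}, this is a sweep of the new polyomino.

\begin{Lemma}\label{lem:local}
Write $\lambda_t=\lambda_{S_t}(x)$ and $\lambda'_t=\lambda_{S'_t}(\psi(x))$. Then $\lambda'_t=\lambda_t$ for $t\ne c$, and $\lambda'_c$ is a function of $(\lambda_{c-1},\lambda_c,\lambda_{c+1})$ that depends only on the type of $\psi$ and the dimensions of $R$.
\end{Lemma}

\begin{proof}
Case (i) of Proposition~\ref{prop:cross} applies for $t<c$, and case (ii) for $t>c$. The maps $\Omega_{01}$ and $\Omega_{10}$ fix the central file of $\RSK(x|_R)$, so for them $\lambda'_c=\lambda_c$.

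For $\Omega_{11}$, Lemma~\ref{lem:toggles} shows that $\lambda'_c$ comes from $\lambda_c$ by toggling the central file once its two neighboring files have their final labels. By Lemma~\ref{lem:greene}, those labels are the shapes of $\psi(x)$ on $R$ without its last column and on $R$ without its last row. These shapes are $\lambda'_{c-1}=\lambda_{c-1}$ and $\lambda'_{c+1}=\lambda_{c+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
One sweep is adapted to every allowed move. Begin by attaching the columns of $R_1$ from last to first. To get from $R_a$ to $R_{a+1}$, remove the rows before $I_{a+1}$ and then those after it; next attach the columns after $J_a$ and then those before it. End by removing the rows of $R_n$ from first to last.

Let $\psi_1$ and $\psi_2$ act at $S_{c_1}$ and $S_{c_2}$. Consecutive terms of a sweep are nested and distinct maximal rectangles are not, so $|c_1-c_2|\ge2$. Therefore $\psi_1$ translates $S_{c_2-1}$, $S_{c_2}$, and $S_{c_2+1}$ by a common vector, and the new sweep is still adapted to $\psi_2$. The same holds with the roles exchanged. In either order each $S_t$ is translated by the same two vectors, so both compositions end at the same sweep of the same polyomino.

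By Lemma~\ref{lem:local}, $\psi_i$ changes only term $c_i$ of the list of shapes, by a rule that does not involve the term changed by the other move. So $\psi_1(\psi_2(x))$ and $\psi_2(\psi_1(x))$ have the same shapes along this sweep, and they are equal by Proposition~\ref{prop:sweep}. Both are subtraction-free in $x$ and $\kappa$, so Lemma~\ref{lem:trop} gives the piecewise-linear statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{corwin}
I.~Corwin, \emph{Invariance of polymer partition functions under the geometric RSK correspondence}, arXiv:2001.01867.

\bibitem{dauvergne}
D.~Dauvergne, \emph{Hidden invariance of last passage percolation and directed polymers}, Ann. Probab. \textbf{50} (2022); arXiv:2002.09459.

\bibitem{EP}
D.~Einstein and J.~Propp, \emph{Combinatorial, piecewise-linear, and birational homomesy for products of two chains}, Algebr. Comb. \textbf{4} (2021), 201--224.

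\bibitem{GV}
I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{GRnc}
D.~Grinberg and T.~Roby, \emph{Birational rowmotion on a rectangle over a noncommutative ring}, arXiv:2208.11156.

\bibitem{GRdetrop}
D.~Grinberg and T.~Roby, \emph{Detropicalization as a proof technique}, arXiv:2605.30511.

\bibitem{JLoct}
J.~Johnson and R.~I.~Liu, \emph{Birational rowmotion and the octahedron recurrence}, arXiv:2204.04255.

\bibitem{JL}
J.~Johnson and R.~I.~Liu, \emph{Piecewise-linear promotion and RSK in rectangles and moon polyominoes}, Comb. Theory \textbf{5} (2025), no.~3, \#9; arXiv:2210.04326. Statement numbers refer to the October 2022 version.

\bibitem{lindstrom}
B.~Lindstr\"om, \emph{On the vector representations of induced matroids}, Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem{NY}
M.~Noumi and Y.~Yamada, \emph{Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions}, Adv. Stud. Pure Math. \textbf{40} (2004), 371--442; arXiv:math-ph/0203030.

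\bibitem{rubey}
M.~Rubey, \emph{Increasing and decreasing sequences in fillings of moon polyominoes}, Adv. in Appl. Math. \textbf{47} (2011), 57--87; arXiv:math/0604140.

\bibitem{stanley}
R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\end{thebibliography}

\end{document}
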